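# Recovery Law of Low Frequency Fluctuations in a Diode Laser with Optical Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the recovery of the laser power after a drop from the Lang–Kobayashi equations, for long delay, strong feedback and a weakly modulated initial field. The power rises through a cascade of mode hops, each seeded by four-wave mixing during the previous one. The heights and times of the hops are obtained asymptotically exactly. For a large linewidth enhancement factor $\alpha$ the envelope takes a universal shape, which becomes exponential with time constant $\tau_0=(\alpha\tau/\sqrt3)\ln(2\kappa^2/\omega_R^2)$. Here $\tau$ is the delay, $\kappa$ the feedback rate and $\omega_R$ the relaxation oscillation frequency.

## 1. Introduction

The power drops of a diode laser facing a distant mirror, known as Low Frequency Fluctuations (LFF), have been studied since the work of Risch and Voumard [1]. After each drop the power climbs back in steps lasting one external round trip, $\tau$.

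Henry and Kazarinov [2] and Mørk et al. [3] described these steps by treating the laser as injected with its own earlier light. Sano [4] and van Tartwijk et al. [5] interpreted the climb as an itinerancy among external cavity modes toward maximum gain. Liu et al. [6] measured the steps. Martinez Avila et al. [7] found that their envelope is fitted by an exponential. Its time constant $\tau_0$ was $3\tau$ to $10\tau$ near threshold, decreased with the pump current, and had a nearly constant relative spread.

Later theory clarified other parts of the cycle. Torcini et al. [8] showed numerically that, for realistic $\alpha$, noiseless LFF are a transient ending on a stable high-gain mode. Yanchuk and Wolfrum [9] determined the stability of the modes at long delay, and Ruschel and Yanchuk [10] gave a slow–fast description of the bursts. We know of no derivation of the recovery envelope or of $\tau_0$.

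This communication supplies one, in an asymptotic regime of the Lang–Kobayashi equations [11]. We use the injection picture of [2,3] and the long-delay sideband gain of [9,10]. Two-frequency solutions at large carrier lifetime were studied in [12]. Blue-to-red mode switching caused by four-wave mixing is known in multimode lasers [13], and logarithmic passage times are standard for perturbed heteroclinic chains [14]. The new results are the solution of the whole cascade, the envelope it produces, and the formula for $\tau_0$.

## 2. Theory

**Model.** With time in photon lifetimes, the equations are

$$\dot E=(1+i\alpha)NE+\kappa e^{-i\varphi}E(t-\tau),\qquad T_c\dot N=p-N-(1+2N)|E|^2 ,$$

where $T_c$ is the carrier lifetime and $p\ge0$ is the pump above solitary threshold. Put $N=-\kappa g$ and $E=\sqrt{p+\kappa}\,A$, and measure time in units of $1/\kappa$. Let $A_n$ be the field during round trip $n$, multiplied by $e^{in\varphi}$. Then

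$$\dot A_n=-(1+i\alpha)gA_n+A_{n-1},\qquad \dot g=\varepsilon(1-\beta g)\big(|A_n|^2-J(g)\big),\tag{1}$$

$$J(g)=\frac{1-q+qg}{1-\beta g},\quad q=\frac{\kappa}{p+\kappa},\quad \beta=2\kappa<1,\quad \varepsilon=\frac{p+\kappa}{\kappa^2T_c}=\frac{\omega_R^2}{2\kappa^2}.$$

The function $J$ is increasing and convex, and $\omega_R$ is the relaxation frequency at full power. Strong feedback means $\varepsilon\ll1$. We write $\Lambda=\ln(1/\varepsilon^2)$.

For $\tau\gg T_c$ we make the usual long-delay approximation: the transient at the start of each step is dropped, and $A_n$ is the steady response to $A_{n-1}$. All results below concern this round-trip map, for periodically modulated fields

$$A_n=\sum_{j\in\mathbb Z}a_{n,j}e^{-i\Omega_jt},\qquad \Omega_j=\Omega_0+j\Delta .$$

The time-averaged power on step $n$ is $P_n=\sum_j|a_{n,j}|^2$.

Split $g=\gamma_n+\tilde g_n(t)$ into its mean and oscillating parts. Define $z_j(\gamma)=\gamma+i(\alpha\gamma-\Omega_j)$ and $Q_j=|z_j|^2$. The field equation becomes

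$$z_j(\gamma_n)\,a_{n,j}=a_{n-1,j}-(1+i\alpha)(\tilde g_nA_n)_j .\tag{2}$$

We use the $\ell^1$ norm of Fourier coefficients, which is submultiplicative. In this norm, division by $z_j$ is bounded by $1/\gamma$, and integration of a zero-mean function by $1/\Delta$. At fixed $\gamma_n\in(0,1/\beta)$ and small $\varepsilon$, equation (2) and the oscillating part of the carrier equation are therefore solved by contraction.

Fix any line $k$ and let $\rho_n=\sum_{j\ne k}|a_{n,j}|$. The oscillating part of $|A_n|^2$ is $O(\rho_n)$, so

$$\|\tilde g_n\|\le C\varepsilon\rho_n .\tag{3}$$

The mean carrier equation gives $P_n=J(\gamma_n)+O(\varepsilon\rho_n)$, that is,

$$h(\gamma_n)=O(\varepsilon\rho_n),\qquad h(\gamma)=\sum_j\frac{|a_{n-1,j}|^2}{Q_j(\gamma)}-J(\gamma).\tag{4}$$

A recovery is a sequence of steps on the high-power branch, so we follow the largest root of $h$. This root will always be simple, and hence persists for small $\varepsilon$.

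**Levels.** Line $k$ alone is stationary at the larger root of $Q_k=1$,

$$g_k=\frac{\alpha\Omega_k+\sqrt{1+\alpha^2-\Omega_k^2}}{1+\alpha^2},$$

with power $J(g_k)$. We call this state level $k$. With $s_k=\alpha g_k-\Omega_k$ we have $g_k^2+s_k^2=1$ and

$$Q_{k+l}(g_k)=1-l\Delta(2s_k-l\Delta).\tag{5}$$

At level $k$, the power of a weak line $k+1$ is multiplied in each round trip by $e^{r_k}$, where

$$r_k=-\ln(1-2s_k\Delta+\Delta^2).\tag{6}$$

As long as $s_k>\Delta/2$, we have $r_k>0$, $g_{k+1}>g_k$ and $s_{k+1}<s_k$. Let $K$ be the first index with $s_K\le\Delta/2$. We ignore the case of equality, which has measure zero. Since $Q_{K-1}(g_K)>1$, we have $|s_K|<\Delta/2$, and by (5) all other lines are damped at level $K$.

We take $g_0>0$, $s_0>0$ and

$$\max(s_1,\,2s_0/3)<\Delta<\min(1,\,2s_0).\tag{7}$$

By (5), line 1 is then the fastest growing line at level 0. At levels $1\le k<K$, line $k+1$ is the only growing one. The open set (7) contains $\Delta=s_0$, which maximizes $r_0$ and is thus the modulation favoured by the laser. A drop to the solitary frequency corresponds to $\Omega_0=0$.

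The initial field is level 0 with a weak sideband:

$$|a_{0,0}|^2=J(g_0)+o(1),\qquad |a_{0,1}|=\sigma\varepsilon^{\mu},\qquad \sum_{j\ne0,1}|a_{0,j}|=O(\varepsilon^{\mu+1}).$$

Here $\mu>0$ is arbitrary, and $\sigma>0$ is random with any fixed continuous distribution.

**Theorem.** *Fix $\alpha>0$, $0<\beta<1$ and $q\in[0,1]$. For almost every $(s_0,\Delta)$ satisfying (7), as $\varepsilon\to0$,*

$$P_n=J(g_0)+\sum_{k=0}^{K-1}\Theta_k(n-\nu_{k+1})+o(1)\tag{8}$$

*in probability, uniformly in $n\ge0$. The profile $\Theta_k$ is independent of $\varepsilon$ and goes from $0$ to $J(g_{k+1})-J(g_k)$. The hop times are*

$$\nu_1=\frac{\mu\Lambda-\ln\sigma^2}{r_0},\qquad \nu_{k+1}=\nu_k+\frac{\Lambda-\ln B_k(-\nu_k)}{r_k},\tag{9}$$

*where $B_k$ is the periodic function (13). The terms $\ln B_k(-\nu_k)$ are bounded in probability. Thus level $k$, for $1\le k<K$, lasts $\Lambda/r_k+O(1)$ round trips, whatever the initial seed.*

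The proof also allows $q$ to vary with $\varepsilon$, provided it converges. The functions $J$, $\Theta_k$ and $B_k$ then refer to its limit. We first describe one hop, then the seed it leaves, and finally the wait for the next hop.

**One hop.** Set $\varepsilon=0$ and keep only lines $k$ and $k+1$, with powers $y$ and $Y$. Write $s=s_k$ and $r=r_k$.

**Lemma 1.** *Let $0<\Delta<\min(1,2s)$, and let the input power lie in $[J(g_k),J(g_{k+1})]$. Then $h$ has exactly one root $\gamma\ge g_k$. It is simple, and $\gamma\le g_{k+1}$.*

*Proof.* On $[g_k,g_{k+1}]$ we have $Q_{k+1}\le1\le Q_k$. Hence $h(g_k)\ge0\ge h(g_{k+1})$, and $h<0$ beyond $g_{k+1}$. It suffices to show that $h'<0$ at every root in this interval.

Let primes denote derivatives in $\ell=\sqrt{1+\alpha^2}\,(\gamma-g_k)$, and set

$$c=\frac{g_k+\alpha s}{\sqrt{1+\alpha^2}},\quad d=\frac{\alpha\Delta}{\sqrt{1+\alpha^2}}-c,\quad Z=2c+\ell,\quad X=2d-\ell .$$

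Then $Q_k=1+\ell Z$ and $Q_{k+1}=e^{-r}-\ell X$. In terms of the output powers,

$$-h'=\frac{y(Z+\ell)}{1+\ell Z}-\frac{Y(X-\ell)}{Q_{k+1}}+J' .$$

This is positive if $\ell\ge d$. The input power is

$$P_{\rm in}=J(\gamma)+y(Q_k-1)-Y(1-Q_{k+1}).\tag{10}$$

Since $P_{\rm in}\ge J(g_k)$ and $J$ is convex, $Y(1-Q_{k+1})\le\ell(yZ+J')$. If $\ell=0$, this gives $Y=0$ and again $h'<0$.

It remains to treat $0<\ell<d$. We have $c+d<1$, and $d<c$ because $\Delta<2s$. Therefore $X<1$, $X<Z$ and $XZ<1$. Also $d\le\Delta-s$, so

$$e^{-r}\ge1-\Delta^2+2\Delta d\ge2d .$$

As $\ell X<d$, it follows that $\ell X<Q_{k+1}<1-\ell X$, and so $Q_{k+1}(1-Q_{k+1})>\ell X(1-\ell X)$. Hence

$$\frac{Y(X-\ell)}{Q_{k+1}}\le(yZ+J')F,\qquad F=\frac{1-\ell/X}{1-\ell X}<1 .$$

Finally, $F<(1+\ell/Z)/(1+\ell Z)$, because

$$(1-\ell X)\Big(1+\frac\ell Z\Big)-\Big(1-\frac\ell X\Big)(1+\ell Z)=\ell(X+Z)\Big(\frac1{XZ}-1\Big)+\ell^2\Big(\frac ZX-\frac XZ\Big)>0 .$$

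These two bounds on $F$ give $h'<0$. ∎

The map of $(y,Y)$ is thus analytic near this range of powers and preserves it. At level $k$ its multipliers are $e^{r}>1$ and $J'/(J'+JQ_k')\in(0,1)$.

The unstable curve of an analytic planar saddle has an analytic parametrization that linearizes the motion along it and depends analytically on parameters [15]. We write it as $(y(u),Y(u))$, $u\in\mathbb R$. One round trip is $u\mapsto u+1$, and $Y(u)e^{-ru}\to1$ as $u\to-\infty$. Let $\gamma(u)$ be the corresponding root.

Linearizing (10) along the curve gives

$$(\gamma-g_k)\big[J'(1-e^{-r})+JQ_k'\big]=Y(1-e^{-r}),$$

with derivatives now taken in $\gamma$. So the curve starts in the range of Lemma 1 and stays there.

In each round trip $Y/y$ is multiplied by $Q_k/Q_{k+1}$, which is bounded away from 1 from above. Hence $y\to0$. Since $Y$ is nondecreasing from step to step and bounded, $Q_{k+1}\to1$. The curve therefore ends at level $k+1$. The convergence is geometric, because both multipliers there are below 1. We define $\Theta_k(u)=y(u)+Y(u)-J(g_k)$.

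**The seed of the next hop.** Let $k+1<K$. While lines $k$ and $k+1$ coexist, their beat modulates the carriers:

$$\tilde g=\varepsilon(1-\beta\gamma)\,\frac{i}{\Delta}\,a_{k+1}a_k^*e^{-i\Delta t}+\text{c.c.}+o(\varepsilon).$$

By (2), the amplitude $b=a_{k+2}/\varepsilon$ obeys, in the limit,

$$z_{k+2}b_n=b_{n-1}-\frac{i(1+i\alpha)}{\Delta}(1-\beta\gamma_n)\,a_{n,k+1}^2a_{n,k}^* .\tag{11}$$

Put $\psi=b\,a_k/a_{k+1}^2$ and use $a_{n-1,j}=z_ja_{n,j}$ for $j=k,k+1$. Then

$$D_n\psi_n=\psi_{n-1}-\frac{i(1+i\alpha)}{\Delta}S_n,\qquad D=\frac{z_kz_{k+2}}{z_{k+1}^2}=1+\frac{\Delta^2}{z_{k+1}^2},\qquad S=\frac{(1-\beta\gamma)\,y\,z_k}{z_{k+1}^2}.$$

Along the orbit $u+m$, $m\in\mathbb Z$, define $\Pi_0=1$, $\Pi_m=\Pi_{m-1}D(u+m)$ and

$$M(u)=\sum_{m\in\mathbb Z}\Pi_{m-1}S(u+m).\tag{12}$$

At $m\to-\infty$ this series converges geometrically if $Q_{k+2}>Q_{k+1}^2$ at $g_k$. By (5), this means $2s-\Delta<\sqrt2$. At $m\to+\infty$ it converges geometrically if $Q_{k+2}<Q_k$ at $g_{k+1}$, which means $s_{k+1}>0$. Both conditions hold in our cascade.

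We need the solution of (11) with $|b|\le C\sqrt Y$ as $m\to-\infty$. Since $Q_{k+2}>Q_{k+1}$ at $g_k$, this bound forces $\Pi_m\psi_m\to0$ there. Summing the recursion gives $\Pi_m\psi_m\to-i(1+i\alpha)M/\Delta$ as $m\to+\infty$. Returning to $b$, we find that $|b(u+m)|^2e^{-r_{k+1}(u+m)}$ tends to

$$B_{k+1}(u)=\frac{1+\alpha^2}{\Delta^2}\,|M(u)|^2\,\frac{Y(u)^2}{y(u)}\,e^{-r_{k+1}u}\prod_{l\ge1}\frac{e^{-r_{k+1}}}{Q_{k+2}(\gamma(u+l))}.\tag{13}$$

This function is analytic, and it has period 1 by construction. It vanishes only where the contributions to $M$ from different round trips cancel.

**Lemma 2.** *For almost every $(s_0,\Delta)$, each $B_k$ has finitely many zeros per period.*

*Proof.* Regard $M$ as a function of $u$, $s$ and $\Delta$, with $g=\sqrt{1-s^2}$. The condition $s_{k+1}>0$ is equivalent to $\Omega_{k+1}<\alpha$. So $M$ is defined on $\mathbb R\times U$, where

$$U=\Big\{0<s<1,\ \ \max(0,2s-\sqrt2)<\Delta<\min\big(1,\,2s,\,s+\alpha(1-g)\big)\Big\}.$$

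The set $U$ is connected, since each vertical section is an interval containing $\Delta=s$. The tails of (12) lie near hyperbolic fixed points, so their geometric bounds persist for slightly complex arguments. Hence $M$ is real-analytic on $\mathbb R\times U$.

To see that $M\not\equiv0$, fix $s<1/\sqrt2$, put $z=g+is$, and let $\Delta\to0$. Throughout the hop,

$$\gamma=g+O(\Delta),\qquad D=1+\frac{\Delta^2}{z^2}+O(\Delta^3),\qquad \frac{Q_k}{Q_{k+1}}=1+2s\Delta+O(\Delta^2).$$

Choose $u$ with $y(u)=Y(u)$. For $m>0$ we have $y(u+m)\le Ce^{-s\Delta m}$, so these terms contribute $O(1/\Delta)$ to (12). For $m\Delta^2\to\eta<0$ we have $y\to J(g)$ and $\Pi_m\to e^{\eta/z^2}$, with $\operatorname{Re}z^{-2}>0$. Dominated convergence gives

$$\Delta^2M\to\frac{(1-\beta g)J(g)}{z}\int_{-\infty}^0e^{\eta/z^2}d\eta=(1-\beta g)J(g)\,z\ne0 .$$

The zero set of $M$ therefore has measure zero. For almost every $(s,\Delta)$, the analytic function $u\mapsto M$ then has isolated zeros. The map $(s_0,\Delta)\mapsto(s_k,\Delta)$ is a local diffeomorphism, which completes the proof. ∎

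**Proof of the theorem.**

*Step 1: avoiding the zeros.* From any sequence $\varepsilon\to0$, extract a subsequence along which $\mu\Lambda/r_0$ and all the $\Lambda/r_k$ converge modulo 1. Then $\nu_1$ modulo 1 converges to a random variable without atoms, which almost surely avoids the zeros of $B_1(-\nu)$.

The map $\nu\mapsto\nu-r_k^{-1}\ln B_k(-\nu)$ is analytic between those zeros and constant on no interval. Indeed, it diverges at the zeros, and if there are none it is $\nu$ plus a periodic function. Its level sets are countable, so it sends laws without atoms to laws without atoms.

By induction, every $B_k(-\nu_k)$ almost surely has a positive limit. It suffices to prove (8) along such a subsequence, for such a $\sigma$.

*Step 2: the wait at level $k<K$.* Define

$$x=|a_{k+1}|,\quad v=\sum_{j<k}|a_j|,\quad w=\sum_{j>k+1}|a_j|,\quad \zeta=\big||a_k|^2-J(g_k)\big|,$$

so that $\rho=v+x+w$. While $\zeta+\rho$ is small, equations (2)–(5) give

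$$x_n=e^{r_k/2}x_{n-1}\big[1+O(\zeta_{n-1}+\rho_{n-1})\big]+O(\varepsilon\rho_{n-1}),$$

$$\zeta_n\le\lambda\zeta_{n-1}+C\rho_{n-1},\quad v_n\le\lambda v_{n-1}+C\varepsilon\rho_{n-1},\quad w_n\le\lambda_kw_{n-1}+C\varepsilon\rho_{n-1}.$$

Here $\lambda<1$. By (7), $\lambda_k<1$ for $k\ge1$, and $\lambda_0<e^{r_0/2}$.

For $k\ge1$, suppose that at some time $n_0$ the deviation $\delta=\zeta+\rho$ is small, $x\ge\varepsilon$, and $x+w\le C_1\varepsilon$. Then $x$ grows geometrically, and $\varepsilon\rho/x\le\rho$. Summing the inequalities, with a larger $\lambda<1$, gives

$$\begin{aligned}\zeta_n+\rho_n&\le C(\delta\lambda^{n-n_0}+x_n),\\ v_n&\le C(\delta\lambda^{n-n_0}+\varepsilon),\\ w_n&\le C_2\,\varepsilon(\lambda^{n-n_0}+x_n).\end{aligned}\tag{14}$$

Only $C_2$ depends on $C_1$. These bounds keep $\zeta+\rho$ small up to the time $n_*$ at which $x$ first exceeds a small fixed number. Summing the relative errors in the equation for $x$ gives, for $n\le n_*$,

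$$\ln x_n^2=\ln x_{n_0}^2+r_k(n-n_0)+O(\delta+x_n)+o(1).\tag{15}$$

For $k=0$, take $n_0=0$. Since $\lambda_0<e^{r_0/2}$, induction gives $v_n+w_n\le C\varepsilon x_n$. So (14) and (15) hold again, now with $\delta=o(1)$. The term $o(1)$ in (15) is $O(\varepsilon\Lambda)$.

*Step 3: the hop.* As $\varepsilon\to0$, we have $n_*-n_0\to\infty$. By (14) and Lemma 1, every limit of the powers at times $n_*+m$ is an orbit of the two-line map that tends to level $k$ as $m\to-\infty$. It therefore lies on the unstable curve. Equation (15) and the normalization of $Y(u)$ fix its position there. For $k=0$, the position at time $n$ is $n-\nu_1+o(1)$.

Suppose that the position is $n-\nu_{k+1}+o(1)$, and that $k+1<K$. By the last bound in (14), all lines beyond $k+1$ remain $O(\varepsilon)$ for any fixed number of steps after $n_*$. The same bound shows that $a_{k+2}/\varepsilon$ converges to the solution of (11) selected above. At time $n_0'=\lfloor\nu_{k+1}\rfloor+L$ we thus have

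$$|a_{n_0',k+2}|^2=\varepsilon^2B_{k+1}(-\nu_{k+1})\,e^{r_{k+1}(n_0'-\nu_{k+1})}(1+\vartheta)=e^{r_{k+1}(n_0'-\nu_{k+2})}(1+\vartheta).$$

The second equality is (9). The error $\vartheta$ and the deviation $\delta$ from level $k+1$ both vanish when $\varepsilon\to0$ and then $L\to\infty$.

For large $L$, the hypotheses of Step 2 therefore hold at level $k+1$. Since $L$ is arbitrary, (15) shows that the position on the next curve is $n-\nu_{k+2}+o(1)$. This closes the induction.

Between hops, (14) keeps the power close to that of the current level. After the last hop, the inequalities of Step 2 contract, because all other lines are damped. This proves (8) uniformly in $n$. ∎

**The envelope.** The rate $r_k$ is positive for $g_k<g_\infty=\sqrt{1-\Delta^2/4}$, and it vanishes linearly at $g_\infty$. The time spent at a level is therefore roughly inversely proportional to the remaining deficit $g_\infty-g_k$. This is the origin of the exponential.

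For example, $\alpha=4$, $\Omega_0=0$ and $\Delta=s_0$ give $g_\infty=0.874$, $K=4$ and the following values.

| $k$ | $g_k$ | $r_k$ | $r_k/(g_\infty-g_k)$ |
|---|---|---|---|
| 0 | 0.243 | 2.83 | 4.48 |
| 1 | 0.464 | 1.50 | 3.66 |
| 2 | 0.671 | 0.690 | 3.38 |
| 3 | 0.857 | 0.062 | 3.46 |

Now let $\alpha\to\infty$ after $\varepsilon\to0$, with $\Omega_0$ bounded. Condition (7) forces $\Delta\to1$, so $g_\infty\to\sqrt3/2$. Moreover $g_k=k\Delta/\alpha+O(1/\alpha)$, so the sum of the times (9) is a Riemann sum. In laboratory time $t=n\tau$, the envelope for $g<g_\infty$ obeys

$$\alpha\Lambda\tau\,\frac{dg}{dt}=V(g)=-\ln\!\Big(2-2\sqrt{1-g^2}\Big),\qquad g(0)=0.\tag{16}$$

Its shape contains no parameter.

Write $V=R(g)\,(g_\infty-g)$, so that $\alpha\Lambda\tau/R$ is the local time constant. Then $R(g)$ is the mean over $[g,g_\infty]$ of

$$-V'=\frac1s\sqrt{\frac{1+s}{1-s}},\qquad s=\sqrt{1-g^2}.$$

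As $g$ increases, $-V'$ falls to a single minimum at $s=(\sqrt5-1)/2$, where it equals $3.330\ldots$. It then rises to $2\sqrt3=3.464\ldots$ at $g_\infty$. Hence $R\ge3.33$ everywhere, and $R(g)\le R(\bar g)$ for $g\ge\bar g$ whenever $R(\bar g)>2\sqrt3$. Evaluating $R$ at $1/4$ and $1/2$ gives

$$3.33\le R\le4.48\quad(g\ge\tfrac14),\qquad 3.33\le R\le3.60\quad(g\ge\tfrac12).$$

The recovery thus starts faster than an exponential. For $g\ge1/2$, its rate stays within 4% of $1/\tau_0$, where

$$\boxed{\ \tau_0=\frac{\alpha\Lambda\tau}{2\sqrt3}=\frac{\alpha\tau}{\sqrt3}\,\ln\frac{2\kappa^2}{\omega_R^2}\ }\tag{17}$$

The power deficit $J(g_\infty)-J(g)$ equals $g_\infty-g$ times a constant divided by $1-\beta g$. The power therefore has the same asymptotic time constant.

**Dependence on the pump current.** Let $I_{th}$ be the solitary threshold and $\xi$ its fractional reduction by the feedback. The pump $p$ is linear in the current $I$. It equals $0$ at $I_{th}$ and $-\kappa$ at $(1-\xi)I_{th}$. Equation (17) becomes

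$$\frac{\tau_0}{\tau}=\frac{\alpha}{\sqrt3}\,\ln\frac{\kappa T_c\,\xi I_{th}}{I-(1-\xi)I_{th}}.\tag{18}$$

This is finite at the solitary threshold and decreases with the current. A brighter laser produces a stronger mixing product, which needs fewer round trips to take over.

Reference [7] has $I_{th}=17$ mA and $\xi=12\%$, but gives neither $\alpha$ nor $\kappa T_c$. Assuming the typical values $\alpha=3$ and $\kappa T_c=30$, equation (18) gives $\tau_0/\tau=5.9$, $4.7$ and $3.3$ at 17, 19 and 24 mA. The threshold value lies in the measured range of 3 to 10.

This comparison tests only the magnitude and the trend. At such values of $\varepsilon$, the bounded terms in (9) are not negligible, and they also depend on the current. The leading logarithm does not reproduce the flat portion seen just above threshold in [7].

The theorem also bears on the spread of recovery times. At fixed $(s_0,\Delta)$, the initial perturbation affects only the first wait at leading order. All later seeds are made by the laser itself, and the later waits have relative fluctuations $O(1/\Lambda)$. This offers a mechanism for the insensitivity to noise inferred in [7].

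## 3. Conclusions

We have solved the recovery in the long-delay Lang–Kobayashi map, at strong feedback and for weakly modulated initial fields. Equations (8) and (9) give the power on every step. For large $\alpha$ they reduce to the universal envelope (16), which accounts for the empirical exponential and quantifies the departure from it. They also give the time constant (17), which until now was a fitted quantity. Its proportionality to $\alpha\tau$ and its logarithmic dependence on $\kappa/\omega_R$ can be tested directly.

The proof does not cover broadband chaotic fields, continuous spontaneous emission, or the transients at step edges. It describes the climb to a high-gain mode, and not the next drop or the time between drops. Whether (17) remains quantitatively valid for fully chaotic LFF is open.
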